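\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem*{introA}{Theorem~\ref{thm:image}}
\newtheorem*{introB}{Theorem~\ref{thm:structure}}
\newtheorem*{introC}{Corollary~\ref{cor:obstruction}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Principal minors over every integral domain]{Principal minors of symmetric matrices over every integral domain and two sporadic polynomials over $\F_3$}
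\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the principal minors of symmetric $n\times n$ matrices over every integral domain. Al Ahmadieh and Vinzant did this, using the orbit of Cayley's hyperdeterminant, for all unique factorization domains other than $\F_3$, and asked whether their description also holds over $\F_3$. We show that it holds there exactly when $n\leq 4$, and we give a list of quartics that works without exception. We then find all solutions of the hyperdeterminantal equations over $\F_3$, for every $n$. They are built by products and gluings from determinantal polynomials and two sporadic polynomials in six variables, both coming from the conference matrix of order six.
\end{abstract}

\maketitle

\section{Introduction}

For a symmetric $n\times n$ matrix $A$ over an integral domain $R$ and a set $S\subseteq[n]$, write $A_S$ for the principal minor indexed by $S$, with $A_\emptyset=1$. The {\bf principal minor map} sends $A\in\Sym_n(R)$ to $(A_S)_{S\subseteq[n]}\in R^{2^n}$. This paper concerns equations for its image.

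Holtz and Sturmfels \cite{HS} found that principal minors satisfy Cayley's $2\times2\times2$ hyperdeterminant ${\rm HypDet}$ and its translates under $\SL_2^n\rtimes S_n$, and Oeding \cite{Oed} proved that these equations suffice over $\C$. Characteristic two was studied by van Geemen and Marrani \cite{vGM}. The most general result is due to Al Ahmadieh and Vinzant \cite[Theorem~5.1]{AV}. If $R$ is a unique factorization domain with $|R|\neq3$, then a vector ${\bf a}\in R^{2^n}$ with $a_\emptyset=1$ lies in the image exactly when
\begin{itemize}
\item[(i)] $a_ia_j-a_{ij}$ is a square in $R$ for all $i\neq j$, and
\item[(ii)] $(\gamma\cdot{\rm HypDet})({\bf a})=0$ for all $\gamma\in\SL_2(R)^n\rtimes S_n$.
\end{itemize}
They ask whether the same is true for $R=\F_3$ \cite[Question~5.6]{AV}. Here we answer this question and determine what the equations (ii) define over $\F_3$.

Following \cite{AV}, we encode ${\bf a}$ by the multiaffine polynomial $f_{\bf a}=\sum_Sa_S\prod_{i\notin S}x_i$. The principal minors of $A$ then give $f_A=\det(\diag(x_1,\dots,x_n)+A)$. For multiaffine $f$, set
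\[
\Delta_{ij}(f)=\frac{\partial f}{\partial x_i}\frac{\partial f}{\partial x_j}-f\frac{\partial^2f}{\partial x_i\partial x_j}
\qquad\text{and}\qquad
H_{ijk}(f)={\rm Discr}_{x_k}\Delta_{ij}(f).
\]
The polynomial $H_{ijk}(f)$ is the hyperdeterminant of $f$ with respect to $x_i,x_j,x_k$. Over a field $R$, condition (ii) says that each $H_{ijk}(f_{\bf a})$ vanishes at all points of $\P^1(R)^{n-3}$.

The answer to the question is negative. Consider Paley's conference matrix
\[
C={\small\begin{pmatrix}
0&1&-1&-1&1&1\\
1&0&1&-1&-1&1\\
-1&1&0&1&-1&1\\
-1&-1&1&0&1&1\\
1&-1&-1&1&0&1\\
1&1&1&1&1&0
\end{pmatrix}}.
\]
List its principal minors modulo $3$ and change the last one, $\det C$, from $1$ to $0$. The resulting vector satisfies (i) and (ii) over $\F_3$, but no symmetric matrix has these principal minors. Our first theorem gives a condition that works for all $R$ and says exactly when (ii) is enough. Specializing $x_i$ to $\infty$ means taking the coefficient of $x_i$.

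\begin{introA}
Let $R$ be an integral domain and let ${\bf a}\in R^{2^n}$ with $a_\emptyset=1$. Then ${\bf a}$ is the vector of principal minors of a matrix in $\Sym_n(R)$ if and only if it satisfies {\rm(i)} and
\begin{itemize}
\item[(ii$^*$)] whenever $g$ is obtained from $f_{\bf a}$ by specializing all but at most five variables to values in $\{0,1,-1,\infty\}$, each $H_{ijk}(g)$ is the zero polynomial.
\end{itemize}
Condition {\rm(ii$^*$)} can be replaced by {\rm(ii)} if and only if $R\neq\F_3$ or $n\leq4$.
\end{introA}

For $n\geq5$, condition (ii$^*$) is a list of $250\binom n54^{n-5}$ quartics with integer coefficients that does not depend on $R$. For large $n$ this is exponentially shorter than the list of $\binom n35^{n-3}$ quartics in \cite[Remark~5.2]{AV}. Dropping unique factorization requires no new idea, since the argument of \cite{AV} already passes to an algebraically closed field.

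Our main result describes every solution of (ii) over $\F_3$. Define
\[
\Phi=1-f_C,\qquad \Psi=1+x_1\cdots x_6-f_C,\qquad \Theta=\Phi|_{x_6=0}=\Psi|_{x_6=0},
\]
with coefficients in $\F_3$. Two multiaffine polynomials are \emph{equivalent} if they differ by the action of $\GL_2(\F_3)^n$ and a renaming of the variables. If $g=g'x_z+g''$ and $h=h'x_z+h''$ have only the variable $x_z$ in common, their \emph{gluing} is $g*h=g'h'+g''h''$. Products are always taken in disjoint sets of variables.

\begin{introB}
A nonzero vector ${\bf a}\in\F_3^{2^n}$ satisfies {\rm(ii)} if and only if $f_{\bf a}$ can be built by products and gluings from polynomials that are equivalent to $\Phi$, to $\Psi$, or to $f_A$ for a symmetric matrix $A$ over $\F_3$.
\end{introB}

Along the way we find that there is only one minimal obstruction.

\begin{introC}
Suppose that ${\bf a}\in\F_3^{2^n}$ has $a_\emptyset=1$ and satisfies {\rm(i)} and {\rm(ii)}. Then ${\bf a}$ is in the image of the principal minor map if and only if no restriction of $f_{\bf a}$ to five variables is equivalent to $\Theta$.
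\end{introC}

Several earlier ideas are used. The approach through the Rayleigh differences $\Delta_{ij}$ is that of \cite{AV}, which builds on \cite{KPV}. The first sign of trouble over $\F_3$ is \cite[Example~4.5]{AV}, a multiquadratic polynomial that is not a square although its discriminants vanish at all rational points. The plan of the proof of Theorem~\ref{thm:structure} is modeled on Seymour's use of splitters in matroid theory \cite{Sey}, and gluing is an analogue of the $2$-sum. Our terms ``uniform'', ``loop'' and ``parallel'' also come from that subject. Indeed, the quadratic part of $\Theta$ is the basis generating polynomial of the non-ternary matroid $U_{2,5}$. No results on matroids and no computer calculations are needed.

Section~\ref{sec:background} fixes notation and states the results we quote. In Section~\ref{sec:squares} we test multiquadratic squares using four values of each variable, and in Section~\ref{sec:image} we verify the counterexample and prove Theorem~\ref{thm:image}. Section~\ref{sec:singular} recognizes $\Theta$, $\Phi$ and $\Psi$ from their singular points, and Section~\ref{sec:extensions} finds all ways of adding one variable to them. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}.

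\section{Background and notation}\label{sec:background}

Let $K$ be a field and $E$ a finite set. We identify a multiaffine polynomial in the variables $x_i$, $i\in E$, with its multihomogenization, which is multilinear in the vectors $u_i=(x_i,y_i)$. We call it a \emph{form on $E$}. A \emph{multiquadratic form} is homogeneous of degree two in each $u_i$. A \emph{change of coordinates} is an element of $\GL_2(K)^E$. Note that this includes multiplying a form by a nonzero scalar.

For $X\subseteq E$ and $p\in\P^1(K)^E$, the \emph{restriction to $X$ at $p$} is obtained by putting $u_i=p_i$ for all $i\notin X$. We write $f_i$ for $\partial f/\partial x_i$, and $e_d$ for the $d$th elementary symmetric polynomial in the variables at hand. An ellipsis, as in $e_2+\cdots$, stands for terms of higher degree.

The multiquadratic form $-\Delta_{ij}(f)$ is the determinant of $f$, viewed as a bilinear form in $u_i$ and $u_j$. Write
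\[
f=\alpha x_1x_2x_3+\beta_1x_2x_3+\beta_2x_1x_3+\beta_3x_1x_2+\eta_1x_1+\eta_2x_2+\eta_3x_3+\delta,
\]
where the coefficients are polynomials in the other variables, and put $\pi_i=\beta_i\eta_i$. Then
\begin{align}
\Delta_{12}(f)&=(\eta_1\eta_2-\delta\beta_3)+(\pi_1+\pi_2-\pi_3-\alpha\delta)x_3+(\beta_1\beta_2-\alpha\eta_3)x_3^2,\label{eq:Delta}\\
H_{123}(f)&=\sum_i\pi_i^2-2\sum_{i<j}\pi_i\pi_j+\alpha^2\delta^2-2\alpha\delta\sum_i\pi_i+4\alpha\eta_1\eta_2\eta_3+4\delta\beta_1\beta_2\beta_3.\label{eq:H}
\end{align}
In particular, $H_{ijk}$ is symmetric in $i,j,k$. Replacing $u_i$ by $Mu_i$ multiplies $\Delta_{ij}$ by $\det M$ and $H_{ijk}$ by $(\det M)^2$. Both commute with substitutions in the variables not named in their subscripts.

We call $f$ \emph{determinantal} if every $H_{ijk}(f)$ is the zero polynomial. The name is justified by the following known results and the lemma after them.

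\begin{thm}[{\cite[Theorems~4.3 and~5.1]{AV}}]\label{thm:AV}
Let $K$ be algebraically closed.
\begin{itemize}
\item[(a)] A multiquadratic form is a square if its discriminant in each variable is zero.
\item[(b)] A form $f$ on $[n]$ whose coefficient of $x_1\cdots x_n$ is one equals $f_A$ for some $A\in\Sym_n(K)$ if and only if every $H_{ijk}(f)$ is zero.
\end{itemize}
\end{thm}

\begin{lem}\label{lem:descent}
A nonzero form $f$ on $[n]$ over $\F_3$ is determinantal if and only if it is equivalent to $f_A$ for some $A\in\Sym_n(\F_3)$.
\end{lem}

\begin{proof}
($\Leftarrow$) This follows from Theorem~\ref{thm:AV}(b).

($\Rightarrow$) After a change of coordinates, the coefficient of $x_1\cdots x_n$ is one. Then $f=f_B$ for a symmetric matrix $B$ over $\overline{\F}_3$, and all $B_{ii}$ and $B_{ij}^2$ lie in $\F_3$. Consider the graph of nonzero off-diagonal entries of $B$, and call an edge $ij$ odd if $B_{ij}^2=-1$. The principal minor on a chordless cycle is $\pm2$ times the product of the entries along the cycle, plus an integer polynomial in the $B_{ii}$ and $B_{ij}^2$. So this product lies in $\F_3$, and the cycle has an even number of odd edges. Chordless cycles span the cycle space, so the odd edges form a cut. Let $D$ be diagonal with entries $\sqrt{-1}$ on one side of the cut and $1$ on the other. Then $A=DBD$ has entries in $\F_3$ and $f_A=\pm f(\pm x_1,\dots,\pm x_n)$.
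\end{proof}

\section{Testing multiquadratic squares at four points}\label{sec:squares}

Let $P=\{0,1,-1,\infty\}\subseteq\P^1(K)$. A discriminant of a multiquadratic form has degree four in each variable, so it is not determined by its values on $P$. The next lemma shows that this causes problems only in few variables.

\begin{lem}\label{lem:square}
Suppose that ${\rm char}(K)\neq2$. Let $g$ be a multiquadratic form in $m\geq2$ variables that is not a square, but becomes a square whenever one variable is specialized to a point of $P$. Then $m\leq3$, and no discriminant of $g$ is zero. If $K=\F_3$, then $m=3$ and no restriction of $g$ to one variable is zero.
\end{lem}

\begin{proof}
The variables play symmetric roles, so we single out the last one. Write $g=a^2x_m^2+cx_my_m+b^2y_m^2$, where $a$ and $b$ are multilinear in $u_1,\dots,u_{m-1}$. The discriminant $(c+2ab)(c-2ab)$ is nonzero, as $g$ is not a square. It vanishes whenever one variable lies in $P$, so it is a scalar multiple of $\prod_{i<m}x_iy_i(x_i^2-y_i^2)$. Both factors $c\pm2ab$ are multiquadratic. By unique factorization,
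\begin{equation}\label{eq:ab}
ab=\prod_{i<m}q_i(u_i)-\prod_{i<m}q_i'(u_i),
\end{equation}
where $q_i$ and $q_i'$ are binary quadratics whose roots partition $P$. In the $i$th coordinate, call the two roots of $q_i$ red and the two roots of $q_i'$ blue. Then $ab$ is nonzero at a point of $P^{m-1}$ exactly when all its coordinates have the same color.

Suppose that $m\geq4$, and let $r,r'$ be the red values of $u_1$. By \eqref{eq:ab}, each of $a|_{u_1=r}$ and $a|_{u_1=r'}$ is a product of linear forms with blue roots, one in each remaining variable. Choose a blue value of $u_2$ that kills the first, a blue value of $u_3$ that kills the second, and any blue values of $u_4,\dots,u_{m-1}$. Since $a$ is linear in $u_1$, it then vanishes for all $u_1$. Taking $u_1$ blue gives a contradiction.

Now let $K=\F_3$. If $m=2$, then $ab$ has no zero in $P=\P^1(\F_3)$, which is impossible because $a$ is linear. So $m=3$. If the restriction of $g$ to $u_3$ at $(p_1,p_2)$ were zero, then $a$ and $b$ would both vanish at $(p_1,p_2)$, and $ab|_{u_2=p_2}$ would have a double root at $p_1$. But $ab|_{u_2=p_2}$ is a nonzero multiple of $q_1$ or of $q_1'$.
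\end{proof}

\begin{cor}\label{cor:local}
Over any field, a form $f$ on $E$ is determinantal if and only if all its restrictions to at most five variables at points of $P^E$ are determinantal.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency we may take $K$ algebraically closed. In characteristic two, $H_{ijk}(f)$ is the square of a multiquadratic form that vanishes on $\{0,1,\infty\}^E$, so it is zero. Otherwise, Theorem~\ref{thm:AV}(a) shows that the restrictions of $\Delta_{ij}(f)$ to at most three variables at points of $P^E$ are squares. By Lemma~\ref{lem:square} and induction on the number of variables, $\Delta_{ij}(f)$ is a square. Hence its discriminants vanish.
\end{proof}

For the rest of this section let $K=\F_3$, so that $P=\P^1(\F_3)$. A \emph{line} in $P^E$ consists of four points that differ in only one coordinate, its \emph{direction}. A subset of $P^E$ is \emph{thick} if every line that meets it does so in at least three points.

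\begin{lem}\label{lem:thick}
Let $B\subseteq P^E$ be thick and nonempty.
\begin{itemize}
\item[(a)] Any two points of $B$ are joined by a sequence of points of $B$ in which consecutive points lie on a line.
\item[(b)] If $B'$ and $B''$ are also thick and nonempty, then $B\cap B'\cap B''\neq\emptyset$.
\item[(c)] If $Z\supseteq B$ contains every line that it meets in at least three points, then $Z=P^E$.
\end{itemize}
\end{lem}

\begin{proof}
Use induction on $|E|$. Fixing the first coordinate cuts $B$ into four thick slices, of which at most one is empty. For (a), both points can be moved in the first direction, within $B$, to a common slice. For (b), there is a slice that meets all three sets. For (c), $Z$ contains three full slices, and so contains every line in the first direction.
\end{proof}

A multiquadratic form over $\F_3$ defines a function on $P^E$, and this function determines the form. We call it a \emph{linewise square} if its restriction to every line has discriminant zero. Its values on a line are then $c,c,c,0$ in some order, for some $c\in\F_3$. So its support is thick, and by Lemma~\ref{lem:thick}(a) it takes at most one nonzero value.

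\begin{cor}\label{cor:linewise}
Let $g$ be a linewise square in $m\leq3$ variables. Then either one of $\pm g$ is a square, or $m=3$, no discriminant of $g$ is zero, and $g$ has exactly one zero on each line.
\end{cor}

\begin{proof}
After a sign change, $g$ has values in $\{0,1\}$, and its restrictions to lines are squares. Apply Lemma~\ref{lem:square}, first with two variables and then with three.
\end{proof}

We call a form $f$ over $\F_3$ \emph{admissible} if every $H_{ijk}(f)$ vanishes on $P^E$, or equivalently if every $\Delta_{ij}(f)$ is a linewise square. Thus ${\bf a}$ satisfies (ii) exactly when $f_{\bf a}$ is admissible. Admissibility is preserved by equivalence and by restriction. By Corollary~\ref{cor:linewise}, admissible forms in at most four variables are determinantal.

\section{Characterizing the image over every integral domain}\label{sec:image}

We first expand $\Phi$ and $\Psi$. Over $\Z$ we have $C^2=5I$ and $\det C=-125$. Put
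\[
\epsilon_{ijk}=-C_{ij}C_{ik}C_{jk}\qquad\text{and}\qquad J=\sum_{i<j<k}\epsilon_{ijk}x_ix_jx_k.
\]
The principal minors of $C$ of sizes $1$, $2$ and $3$ are $0$, $-1$ and $-2\epsilon_{ijk}$. Jacobi's identity gives $C_{[6]\setminus S}=-5^{3-|S|}C_S$. Hence complementary triples have opposite signs $\epsilon$, and $f_C=e_6-e_4+2J+5e_2-125$. Reducing modulo $3$ gives
\begin{equation}\label{eq:PhiPsi}
\Psi=e_2+J+e_4\qquad\text{and}\qquad\Phi=e_2+J+e_4-e_6.
\end{equation}
We also note from \eqref{eq:H} that for any form $f=e_2+\cdots$ on $[5]$ over $\F_3$,
\begin{equation}\label{eq:U25}
H_{123}(f)=-3(x_4+x_5)^2+4x_4x_5+\cdots=x_4x_5+\cdots\neq0.
\end{equation}

\begin{prop}\label{prop:sporadic}
The forms $\Theta$, $\Phi$ and $\Psi$ are admissible and not determinantal. For $m\in[6]$ and $p\in P\setminus\{0\}$, the form $\Phi|_{x_m=p}$ is determinantal.
\end{prop}

\begin{proof}
By \eqref{eq:U25}, $\Theta$ is not determinantal, and hence neither are $\Phi$ and $\Psi$.

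In the coordinates $t_i=1/x_i$, the form $\Psi$ becomes $e_4-J+e_2$ and $\Phi$ becomes $e_4-J+e_2-1$. Consider the substitution $t_i\mapsto t_i+1$ in all six variables. It fixes $J$, because orthogonality of the rows of $C$ gives $\sum_k\epsilon_{ijk}=0$ for all $i\neq j$. It sends
\[
e_4\mapsto e_4+3e_3+6e_2+10e_1+15\qquad\text{and}\qquad e_2\mapsto e_2+5e_1+15.
\]
So it fixes $\Phi$ and $\Psi$ modulo $3$. In each coordinate it fixes $x_i=0$ and permutes the other three points of $P$ cyclically. Now $\Phi|_{x_m=\infty}=-f_C|_{x_m=\infty}$ is determinantal, and by this symmetry so is $\Phi|_{x_m=p}$ for every $p\neq0$.

To see that $\Phi$ is admissible, it remains to check its restrictions to three variables at the origin. These are $e_2\pm e_3$, and their hyperdeterminants vanish by \eqref{eq:H}.

The form $\Psi$ is also fixed by the substitution $x_i\mapsto-1/x_i$ in all variables. So each $\Psi|_{x_m=p}$ with $p\in P$ is equivalent to $\Psi|_{x_m=0}=\Phi|_{x_m=0}$, which is admissible. Therefore $\Psi$ is admissible.
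\end{proof}

\begin{example}
The vector ${\bf a}$ from the introduction has $f_{\bf a}=f_C-1=-\Phi$. It satisfies (i) because $a_ia_j-a_{ij}=C_{ij}^2=1$. By Proposition~\ref{prop:sporadic} it satisfies (ii), and it is not the vector of principal minors of a symmetric matrix over any extension of $\F_3$.
\end{example}

\begin{thm}\label{thm:image}
Let $R$ be an integral domain and let ${\bf a}\in R^{2^n}$ with $a_\emptyset=1$. Then ${\bf a}$ is the vector of principal minors of a matrix in $\Sym_n(R)$ if and only if it satisfies {\rm(i)} and {\rm(ii$^*$)}. Condition {\rm(ii$^*$)} can be replaced by {\rm(ii)} if and only if $R\neq\F_3$ or $n\leq4$.
\end{thm}

\begin{proof}
Let $K$ be the algebraic closure of the fraction field of $R$.

($\Rightarrow$) If $f_{\bf a}=f_A$, then $a_ia_j-a_{ij}=A_{ij}^2$, and $f_{\bf a}$ is determinantal by Theorem~\ref{thm:AV}(b). So (i), (ii) and (ii$^*$) all hold.

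($\Leftarrow$) By Corollary~\ref{cor:local} and Theorem~\ref{thm:AV}(b), $f_{\bf a}=f_A$ with $A\in\Sym_n(K)$. We descend to $R$ as in \cite{AV}. The diagonal entries are the $a_i$. For $i\neq j$, condition (i) gives $A_{ij}^2=r^2$ with $r\in R$, so $A_{ij}=\pm r\in R$.

Next, (ii) implies that $f_{\bf a}$ is determinantal in each of the stated cases. If $|R|\geq4$, then $H_{ijk}(f_{\bf a})$ vanishes on a grid with five points in each coordinate. If $R=\F_2$, it is the square of a multiquadratic form that vanishes on a grid with three points in each coordinate. If $R=\F_3$ and $n\leq4$, we use Corollary~\ref{cor:linewise}.

Finally let $R=\F_3$ and $n\geq5$. The linewise square $\Delta_{ij}(\Theta)$ restricts to $x_k^2$ on the $x_k$-axis, so its values are $0$ and $1$. Choose $\gamma\in\SL_2(\F_3)^5$ and a sign so that $f_{\bf a}=\pm(\gamma\cdot\Theta)\,x_6\cdots x_n$ has $a_\emptyset=1$. Then $\Delta_{ij}(f_{\bf a})$ equals $\Delta_{ij}(\gamma\cdot\Theta)(x_6\cdots x_n)^2$ for $i,j\leq5$ and is zero otherwise. So it is always a linewise square with values in $\{0,1\}$. Its value at $(\infty,\dots,\infty)$ is $a_ia_j-a_{ij}$. Thus ${\bf a}$ satisfies (i) and (ii), but $f_{\bf a}$ is not determinantal.
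\end{proof}

\section{Singular points of admissible forms}\label{sec:singular}

From now on, forms have coefficients in $\F_3$. A point $\sigma\in P^E$ is \emph{singular} for $f$ if $f$ has no terms of degree less than two in coordinates with origin $\sigma$. In such coordinates we write $f=\sum_Sb_S\prod_{i\in S}x_i$. Whether $b_{ij}$ is zero depends only on the singular point $\sigma$. A set $X\subseteq E$ is \emph{uniform} at $\sigma$ if $b_{ij}\neq0$ for all distinct $i,j\in X$.

\begin{lem}\label{lem:cone}
Let $f$ be admissible and singular at the origin.
\begin{itemize}
\item[(a)] For distinct $i,j,k,l$, the products $b_{ij}b_{kl}$, $b_{ik}b_{jl}$, $b_{il}b_{jk}$ are $c,c,c$ or $c,c,0$ in some order, for some $c\in\F_3$.
\item[(b)] Let $X$ be uniform with $|X|\geq3$. After changing signs of $f$ and of variables in $X$, we have $b_{ij}=1$ for all distinct $i,j\in X$. For $z\notin X$, the nonzero numbers $b_{iz}$ with $i\in X$ are then equal. Moreover, $b_{iz}$ vanishes for all $i\in X$, for exactly one $i\in X$, or for none.
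\end{itemize}
\end{lem}

In the three cases of (b) we say that $z$ is a \emph{loop}, is \emph{parallel to $i$}, or is \emph{free}.

\begin{proof}
(a) Restrict $f$ to $\{i,j,k,l\}$ at the origin. The result is determinantal. By \eqref{eq:H}, the coefficient of $x_l^2$ in its $H_{ijk}$ is $r^2+s^2+t^2-2(rs+rt+st)$, where $r,s,t$ are the three products. The zeros of this quadric over $\F_3$ are the ones listed.

(b) Say $1,2,3\in X$. By sign changes we can make $b_{23}=1$ and $b_{1j}=1$ for all $j\in X\setminus1$. Then (a) gives $b_{ij}=b_{ik}$ for distinct $i,j,k\in X\setminus1$, so all these numbers equal $1$. The remaining assertions follow from (a), applied to $z$ and three elements of $X$.
\end{proof}

We call a form \emph{exceptional} if it has five variables and is admissible but not determinantal. Its singular points are its \emph{nodes}.

\begin{lem}\label{lem:nodes}
Let $F$ be an exceptional form on $[5]$.
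\begin{itemize}
\item[(a)] There is exactly one node with any two prescribed coordinates. Hence there are $16$ nodes, and two distinct nodes agree in exactly one coordinate.
\item[(b)] The set $[5]$ is uniform at every node.
\item[(c)] Each $\Delta_{ij}(F)$ has exactly one zero on each line of $P^{[5]\setminus\{i,j\}}$. Its zeros are the projections of the nodes.
\end{itemize}
\end{lem}

\begin{proof}
If $H_{ijk}(F)\neq0$, then Corollary~\ref{cor:linewise} gives $H_{ijl}(F)\neq0$ for all $l\neq i,j$. As $H$ is symmetric in its indices, all ten polynomials $H_{ijk}(F)$ are nonzero. The same corollary now gives the first sentence of (c).

So for any $\sigma_4,\sigma_5\in P$ there is exactly one point $\sigma$ with these coordinates at which $\Delta_{12}$, $\Delta_{13}$ and $\Delta_{23}$ vanish. Make $\sigma$ the origin and restrict $F$ to $\{1,2,3\}$ there. The three Rayleigh differences become $\pm x_3^2$, $\pm x_2^2$ and $\pm x_1^2$. We use the notation of \eqref{eq:Delta}. If $\delta\neq0$, substitutions $y_i\mapsto y_i+c_ix_i$ make all $\eta_i$ zero. The constant terms then force all $\beta_i$ to be zero, which contradicts the leading terms. So $\delta=0$ and $\eta_i\eta_j=0$ for $i\neq j$, say $\eta_2=\eta_3=0$. Then $\beta_1\eta_1=0$ and $\beta_1\beta_2\neq0$. It follows that all $\eta_i$ are zero and all $\beta_i$ are nonzero.

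Thus $F$, $F_1$, $F_2$ and $F_3$ vanish at $\sigma$. Then $\Delta_{ij}$ vanishes at $\sigma$ whenever $i\leq3$. Repeating the argument with $\{1,2,4\}$ and $\{1,2,5\}$ shows that $\sigma$ is singular. Conversely, every $\Delta_{ij}$ vanishes at a singular point. This proves the first sentence of (a), and applying the argument to every triple proves (b).

A node agrees with three others in each coordinate, and these $15$ nodes are distinct. This finishes (a). Finally, the $16$ nodes project to $16$ distinct zeros of $\Delta_{ij}$, which has only $16$ zeros.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $f=e_2+\cdots$ be an admissible form on $[n]$ with $n\geq5$. Then $n\leq6$. A change of coordinates fixing the origin turns $f$ into $\Theta$ if $n=5$, and into $\Phi$ or $\Psi$ if $n=6$. If $n=6$ and the cubic part of $f$ is $J$, then $f$ equals $\Phi$ or $\Psi$.
\end{lem}

\begin{proof}
\emph{Step 1: the terms of degrees four and five.} Restrict $f$ to $\{1,2,3,4\}$ at the origin. Then $\Delta_{12}$ becomes
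\[
(x_3-x_4)^2+x_3x_4\bigl((b_{134}+b_{234})(x_3+x_4)-b_{123}x_3-b_{124}x_4\bigr)+(b_{134}b_{234}-b_{1234})x_3^2x_4^2.
\]
By Corollary~\ref{cor:linewise} this equals $(x_3-x_4+\lambda x_3x_4)^2$ for some $\lambda\in\F_3$. Its cubic part must vanish at $x_3=x_4$. This and its analogues give
\begin{equation}\label{eq:cubic}
b_{ijk}+b_{ijl}+b_{ikl}+b_{jkl}=0\qquad\text{for all distinct }i,j,k,l.
\end{equation}
Moreover, the cubic part of $f$ determines $\lambda$, and hence $b_{1234}$. If the cubic part is zero, so is $b_{1234}$.

Now restrict $f$ to $[5]$ at the origin. Choose $x_3,x_4\in\{\pm1\}$ with $x_3-x_4+\lambda x_3x_4=0$. For these values $\Delta_{12}$ vanishes at $x_5=0$, so its coefficient of $x_5$ is also zero. That coefficient is $-b_{12345}x_3^2x_4^2$ plus an expression in the $b_S$ with $|S|\leq4$. So the cubic part of $f$ determines all terms of degrees four and five.

\emph{Step 2: $n=5$.} The five equations \eqref{eq:cubic} are independent. Indeed, the weights $\mu_1,\dots,\mu_5$ of a dependence would satisfy $\mu_i+\mu_j=0$ for all $i\neq j$. So the solution space has dimension five. The substitution $y_i\mapsto y_i+c_ix_i$ preserves the quadratic part and adds the \emph{shift} $c_i+c_j+c_k$ to $b_{ijk}$. A shift is zero only when all $c_i$ are equal, so the shifts form a four-dimensional space of solutions. The numbers $\epsilon_{ijk}$ give a solution because $\Theta$ is admissible. This solution is not a shift, since
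\[
\epsilon_{125}+\epsilon_{345}=2\neq-2=\epsilon_{135}+\epsilon_{245}.
\]
After a shift, and possibly negating all variables, the cubic part of $f$ is therefore zero or equal to that of $\Theta$. In the second case $f=\Theta$ by Step 1. In the first case $f=e_2+be_5$, and for $t=\pm1$,
\[
\Delta_{12}(f)|_{x_3=x_4=t}=(1+bt)\,x_5(x_5-t).
\]
For at least one $t$ this has nonzero discriminant, a contradiction.

\emph{Step 3: $n\geq6$.} By Step 2 we may assume that $b_{ijk}=\epsilon_{ijk}$ for $i,j,k\leq5$. For $z\geq6$ and distinct $i,j\leq5$, put $d_{ij}=b_{ijz}-\epsilon_{ij6}$. By \eqref{eq:cubic} for $f$ and for $\Psi$, we have $d_{ij}+d_{ik}+d_{jk}=0$. Within a set $\{i,j,k,l\}$, add the two such equations containing $d_{ij}$ and subtract the two containing $d_{kl}$. This gives $d_{ij}=d_{kl}$. Since the Petersen graph is connected, $d$ is constant, and a shift in the variable $z$ makes it zero. So we may assume that $b_{ijz}=\epsilon_{ij6}$ for all $z\geq6$.

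If $n\geq7$, then \eqref{eq:cubic} for $\{i,j,6,7\}$ gives $\epsilon_{ij6}=b_{i67}+b_{j67}$. This is impossible because $\epsilon_{126}+\epsilon_{346}\neq\epsilon_{136}+\epsilon_{246}$. So $n=6$ and the cubic part is $J$. By Step 1, $f=\Psi+ce_6$. Its restriction at $x_4=x_5=x_6=\infty$ is $cx_1x_2x_3+x_1+x_2+x_3-1$, with hyperdeterminant $c(c+1)$. Hence $c\in\{0,-1\}$.
\end{proof}

By the last three lemmas, every exceptional form is equivalent to $\Theta$. Together with Theorem~\ref{thm:image}, this gives the following.

\begin{cor}\label{cor:obstruction}
Suppose that ${\bf a}\in\F_3^{2^n}$ has $a_\emptyset=1$ and satisfies {\rm(i)} and {\rm(ii)}. Then ${\bf a}$ is in the image of the principal minor map if and only if no restriction of $f_{\bf a}$ to five variables is equivalent to $\Theta$.
\end{cor}

We close this section with three facts for comparing different singular points.

\begin{lem}\label{lem:transfer}
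Let $f$ be an admissible form on $E$, and let $X\subseteq E$ have five elements.
\begin{itemize}
\item[(a)] If the restriction of $f$ to $X$ at $\sigma$ is exceptional and has $\sigma|_X$ as a node, then $\sigma$ is singular for $f$.
\item[(b)] If two singular points of $f$ agree outside $X$ and $X$ is uniform at one of them, then $X$ is uniform at the other.
\item[(c)] Let $m\in[6]$, and let $\sigma$ be a node of $\Phi|_{x_m=0}=\Psi|_{x_m=0}$, regarded as a point of $P^6$. For $\Psi$, the set $[6]$ is uniform at $\sigma$. For $\Phi$, it is uniform at $\sigma$ exactly when $\sigma$ is the origin.
\end{itemize}
\end{lem}

\begin{proof}
(a) Make $\sigma$ the origin, and take distinct $i,j\in X$ and $z\notin X$. By \eqref{eq:H}, the value of $H_{ijz}(f)$ at the origin is $(b_{ij}b_z)^2$. Since $b_{ij}\neq0$, we get $b_z=0$.

(b) The common restriction to $X$ is exceptional, by Lemma~\ref{lem:cone}(b) and \eqref{eq:U25}. Now apply Lemma~\ref{lem:nodes}(b).

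(c) The origin is covered by \eqref{eq:PhiPsi}. Any other node $\sigma$ has exactly one zero coordinate $m'$ besides $m$. By (a) and (b), it is singular for both forms, with $[6]\setminus m$ and $[6]\setminus m'$ uniform. For $j\neq m,m'$, the form $\Phi|_{x_j=\sigma_j}$ is determinantal by Proposition~\ref{prop:sporadic}. So $[6]\setminus j$ is not uniform for $\Phi$, and $b_{mm'}=0$. The quadratic part of $\Psi-\Phi=x_1\cdots x_6$ at $\sigma$ is $\pm x_mx_{m'}$, so $b_{mm'}\neq0$ for $\Psi$.
\end{proof}

\section{Adding one variable}\label{sec:extensions}

In this section $F$ is a form on $X$ that is equivalent to $\Theta$, $\Phi$ or $\Psi$. An \emph{extension} of $F$ is an admissible form $f=F+x_zg$ on $X\cup z$, where $z\notin X$. We regard $P^X$ as the subset $x_z=0$ of $P^{X\cup z}$. For a $2\times2$ matrix $M$, let $M_iF$ denote $F$ with $u_i$ replaced by $Mu_i$. The extension is \emph{parallel at $i$} if $g=M_iF$ for some $M$, so that $f=(I+x_zM)_iF$. It is \emph{trivial} if $g$ is a scalar multiple of $F$. A trivial extension is parallel at every $i$.

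\begin{lem}\label{lem:parallel}
Let $f=(I+x_zM)_iF$ be an extension of $F$.
\begin{itemize}
\item[(a)] We have $\det(I+x_zM)=(1+cx_z)^2$ for some $c\in\F_3$. Hence at least three of the four specializations of $f$ in $u_z$ are equivalent to $F$.
\item[(b)] If $f$ is nontrivial, then some specialization of $f$ in $u_i$ is equivalent to $F$.
\item[(c)] If $F$ is exceptional, then $z$ is a loop at a node $\sigma$ when $\sigma_i$ is an eigenvector of $M$, and $z$ is parallel to $i$ at $\sigma$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
For (a), note that $\Delta_{ij}(f)=\det(I+x_zM)\Delta_{ij}(F)$ is a linewise square and that $\Delta_{ij}(F)\neq0$. For (b), specialize $u_i$ to a vector $v$ that is not an eigenvector of $M$. The map $u_z\mapsto y_zv+x_zMv$ is then invertible. For (c), make $\sigma$ the origin. The linear part of $M_iF$ is $\lambda\sum_{j\in X\setminus i}b_{ij}x_j$, where $\lambda$ is the first entry of $M\sigma_i$ and $\sigma_i=(0,1)$.
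\end{proof}

\begin{prop}\label{prop:ext5}
Let $f$ be an extension of an exceptional form $F$. If $z$ is free at some node of $F$, then $f$ is equivalent to $\Phi$ or $\Psi$, and $z$ is free either at exactly one node or at all $16$. Otherwise $f$ is a parallel extension.
\end{prop}

\begin{proof}
Take $X=[5]$ and $z=6$. The nodes of $F$ are singular for $f$ by Lemma~\ref{lem:transfer}(a). If $6$ is free at a node, make that node the origin and apply Lemmas~\ref{lem:cone}(b), \ref{lem:rigid} and~\ref{lem:transfer}(c).

Suppose that $6$ is free at no node. If $6$ is parallel to $i$ at $\sigma$, then $[6]\setminus i$ is uniform at $\sigma$. By Lemma~\ref{lem:transfer}(b) it is uniform at every node with $i$th coordinate $\sigma_i$, so $6$ is parallel to $i$ at all those nodes. Since two coordinates of a node can be prescribed, at most one index $i$ occurs in this way. We may therefore assume that $6$ is a loop or is parallel to $1$ at each node. Then $b_{16}=0$ at each node. So $g$, like $F$, vanishes on the line in direction $1$ through each node.

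Let $W$ be the span of the specializations of $F$ in $u_1$. We will show that $g|_{u_1=p}\in W$ for each $p\in P$. By linearity in $u_1$, this gives $g=M_1F$ for some $M$.

Move a node with first coordinate $p$ to the origin. Write $F=\phi+x_1\psi$ and $\chi=g|_{x_1=0}$, so that $\phi$ and $\psi$ span $W$. By Lemma~\ref{lem:cone}(b) we may assume that
\[
\phi=e_2+\cdots,\qquad\psi=e_1+\cdots,\qquad\chi=\lambda e_1+\cdots
\]
in the variables $x_2,\dots,x_5$, with $\lambda\in\F_3$. These three forms vanish at the projection of every node. For $j\in\{2,\dots,5\}$, consider the linewise squares
\[
D=\Delta_{1j}(F)=\psi\phi_j-\phi\psi_j\qquad\text{and}\qquad D'=\Delta_{6j}(f|_{x_1=0})=\chi\phi_j-\phi\chi_j.
\]
The second is the resultant of $\phi$ and $\chi$ with respect to $u_j$. By Lemma~\ref{lem:nodes}(c), it vanishes at every zero of $D$. So the supports of $D$ and $D'$ coincide on any line that meets the support of $D'$. By Lemma~\ref{lem:thick}(a), either $D'=0$ or the two supports are equal. In both cases $D'$ is a scalar multiple of $D$.

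The quadratic part of $D$ is nonzero and that of $D'$ is $\lambda$ times it. Hence $D'=\lambda D$. So $\xi=\chi-\lambda\psi$ satisfies $\xi\phi_j=\phi\xi_j$. Since $\xi$ and $\phi$ have degree at most one in $x_j$, the ratio $\xi/\phi$ does not involve $x_j$. This holds for every $j$, so the ratio is constant and $\chi\in W$.
\end{proof}

The next proposition shows that no new form appears in seven variables.

\begin{prop}\label{prop:ext6}
Every extension of $\Phi$ or $\Psi$ is parallel.
\end{prop}

\begin{proof}
Let $F\in\{\Phi,\Psi\}$ and let $f=F+x_7g$ be an extension. For $m\in[6]$, a superscript $m$ denotes the specialization $x_m=0$. Then $f^m$ is an extension of the exceptional form $F^m$. Let $N_m\subseteq P^7$ be the set of nodes of $F^m$. These points are singular for $f$ and include the origin.

Any other $\sigma\in N_m$ has exactly one more zero coordinate $m'\in[6]$, and so lies in $N_{m'}$. Put $Q_\sigma=[6]\setminus\{m,m'\}$. By Lemma~\ref{lem:transfer}(b),
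\begin{equation}\label{eq:compare}
Q_\sigma\cup7\text{ is uniform at }\sigma\quad\Longleftrightarrow\quad Q_\sigma\cup7\text{ is uniform at the origin}.
\end{equation}
We first find $i\in[6]$ such that $f^m$ is parallel at $i$ for all $m\neq i$. By Lemma~\ref{lem:rigid}, no set of seven elements is uniform at any singular point. So there are two cases.

\emph{Case 1: $7$ is a loop at the origin.} By \eqref{eq:compare}, $7$ is not free for $f^m$ at any node, so every $f^m$ is parallel by Proposition~\ref{prop:ext5}. If all are trivial, any $i$ will do. Otherwise some $f^m$ is nontrivial and parallel at some $i$. By Lemma~\ref{lem:parallel}(c), there is $p\in P$ such that $7$ is parallel to $i$ for $f^m$ at every $\sigma\in N_m$ with $\sigma_i=p$. Given $m'\neq i,m$, one of these nodes has $\sigma_{m'}=0$. At that node, $7$ is parallel to $i$ for $f^{m'}$ as well. By Lemma~\ref{lem:parallel}(c), $f^{m'}$ is parallel at $i$.

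\emph{Case 2: $7$ is parallel to some $i$ at the origin.} Let $m\neq i$. By \eqref{eq:compare}, $7$ can be free for $f^m$ only at the three points of $N_m\cap N_i$ other than the origin. Put $Q=[6]\setminus\{i,m\}$. At each of these three points, $Q\cup i$, $Q\cup m$ and $Q\cup7$ are uniform by Lemma~\ref{lem:transfer}(b). Apply Lemma~\ref{lem:cone}(a) to $i,m,7$ and an element of $Q$. It shows that the number of zeros among $b_{im}$, $b_{m7}$, $b_{i7}$ is not two. This number is positive, since $[7]$ is not uniform. So it is odd.

By Lemma~\ref{lem:transfer}(c), $b_{im}$ vanishes at all three points or at none. The same is true of $b_{m7}$, by Proposition~\ref{prop:ext5} applied to $f^i$, for which $7$ is free at the origin. So the same is true of $b_{i7}$. Hence $7$ is free for $f^m$ at zero or three nodes. Proposition~\ref{prop:ext5} rules out three, so $f^m$ is parallel. By Lemma~\ref{lem:parallel}(c) at the origin, it is parallel at $i$.

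In both cases we have $g^m=(M^{(m)})_iF^m$ for all $m\neq i$. For distinct $m,m'\neq i$, the form $G=F|_{x_m=x_{m'}=0}$ has nonzero Rayleigh differences, so $M\mapsto M_iG$ is injective. Therefore all the $M^{(m)}$ equal one matrix $M$. Then $g-M_iF$ is divisible by each $x_m$ with $m\neq i$, so
\[
g=M_iF+\ell(u_i)\prod_{m\in[6]\setminus i}x_m
\]
for a linear form $\ell$. It remains to show that $\ell=0$.

With $c$ as in Lemma~\ref{lem:parallel}(a), the substitution $y_7\mapsto y_7-cx_7$ replaces $M$ by $M-cI$ and leaves $\ell$ unchanged. So we may assume that $M^2=0$. For $t=\pm1$, put $x_7=t$ and replace $u_i$ by $(I-tM)u_i$. This gives the admissible form
\[
F+t\,\ell\bigl((I-tM)u_i\bigr)\prod_{m\in[6]\setminus i}x_m\ =\ e_2+J+\cdots,
\]
which is $\Phi$ or $\Psi$ by Lemma~\ref{lem:rigid}. If $\ell\neq0$, it differs from $F$ for both values of $t$, and so is the same form for both. Then $\ell\circ(I-M)=-\ell\circ(I+M)$, which gives $\ell=0$, a contradiction.
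\end{proof}

\section{All solutions of the hyperdeterminantal equations}\label{sec:structure}

We say that a form on $E$ \emph{splits} across a partition $Y\,|\,Y'$ of $E$ if it is a gluing $g*h$ of forms on $Y\cup z$ and $Y'\cup z$, where $z\notin E$. Equivalently, its $2^{|Y|}\times2^{|Y'|}$ matrix of coefficients has rank at most two. For $a\in Y$ and $c\in Y'$, multiplicativity of the determinant gives
\begin{equation}\label{eq:glue}
\Delta_{ac}(g*h)=-\Delta_{az}(g)\,\Delta_{zc}(h).
\end{equation}
So, over any field, a form that splits satisfies
\begin{equation}\label{eq:quartet}
\Delta_{ac}\Delta_{bd}=\Delta_{ad}\Delta_{bc}
\end{equation}
for all $a,b\in Y$ and $c,d\in Y'$.

For a form $e_2+\cdots$ on $\{a,b,c,d\}$ over $\F_3$, the lowest terms of the two sides of \eqref{eq:quartet} are $(x_b-x_d)^2(x_a-x_c)^2$ and $(x_b-x_c)^2(x_a-x_d)^2$. Therefore \eqref{eq:quartet} fails whenever $\{a,b,c,d\}$ is uniform at a singular point of an admissible form. In particular, it fails for any four distinct variables of $\Theta$, $\Phi$ or $\Psi$.

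The next two lemmas allow us to detect a splitting on a thick set.

\begin{lem}\label{lem:split}
Let $f$ be a form on $E$ with all $\Delta_{ij}(f)\neq0$, let $Y\,|\,Y'$ be a partition of $E$ into nonempty sets, and let $i\in Y$. Suppose that for each $a\in Y\setminus i$, the ratio $r_a=\Delta_{ac}/\Delta_{ic}$ is the same for all $c\in Y'$. Then $f$ splits across $Y\,|\,Y'$.
\end{lem}

\begin{proof}
The ratio $\Delta_{ac}/\Delta_{ic}$ does not involve $x_c$. So $r_a$ lies in $L=\F_3(x_j:j\in Y)$. For $\xi=f_a-r_af_i$ and $c\in Y'$, we have $\xi f_c-f\xi_c=\Delta_{ac}-r_a\Delta_{ic}=0$. Since $\xi$ and $f$ have degree at most one in each $x_c$, this gives $\xi/f\in L$.

Thus $W=Lf+Lf_i$ contains $f_a$ for all $a\in Y$. It is closed under $\partial/\partial x_i$, so it also contains each $\partial f_a/\partial x_i$. Hence $W$ is closed under $\partial/\partial x_a$ for all $a\in Y$. Regard $f$ as a polynomial in the variables of $Y$. Its coefficients are $L$-linear combinations of its iterated derivatives in these variables, so they lie in $W$. The coefficient matrix therefore has rank at most two.
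\end{proof}

\begin{lem}\label{lem:spread}
Let $f$ be an admissible form on $E$, and let $a,b,c,d\in E$ be distinct. Let $Z\subseteq P^E$ be the set of points at which the restriction of $f$ to $\{a,b,c,d\}$ splits across $ab\,|\,cd$. If $Z$ contains a nonempty thick set, then $f$ satisfies \eqref{eq:quartet}.
\end{lem}

\begin{proof}
First let $A$ be a symmetric matrix indexed by $a,b,c,d$, over a field of characteristic three, and put $\mu(A)=A_{ac}A_{bd}-A_{ad}A_{bc}$. We show that $f_A$ splits across $ab\,|\,cd$ if and only if $\mu(A)=0$.

If $\mu(A)=0$, write the off-diagonal block of $\diag(x)+A$ as $vw^T$ and the diagonal blocks as $U$ and $V$. Then
\[
f_A=\det U\det V-(v^T\adj(U)v)(w^T\adj(V)w),
\]
which splits. Conversely, suppose that $f_A$ splits and $\mu(A)\neq0$. Let $G$ be the adjugate of $\diag(x)+A$. Jacobi's identity gives $\Delta_{ij}(f_A)=G_{ij}^2$ and $G_{ac}G_{bd}-G_{ad}G_{bc}=\pm\mu(A)f_A$. By \eqref{eq:quartet}, $G_{ac}G_{bd}=-G_{ad}G_{bc}$, and both sides are nonzero multiples of $f_A$. So $f_A$ is a polynomial in $x_b,x_d$ times a polynomial in $x_a,x_c$. Then $G_{ad}^2=\Delta_{ad}(f_A)=0$, a contradiction.

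Next we show that $Z$ contains every line that it meets in at least three points. This is clear in the directions $a,b,c,d$. For a line in another direction $z$, let $\phi$ be the corresponding restriction of $f$ to $\{a,b,c,d,z\}$. We may assume that $\phi\neq0$. If $\phi$ were exceptional, there would be a node with each value of $u_z$, and no specialization in $u_z$ would split. So $\phi$ is determinantal, and by Lemma~\ref{lem:descent} we may take $\phi=f_A$.

Taking a Schur complement gives $\phi=(x_z+A_{zz})f_{A'-svv^T}$. Here $s=1/(x_z+A_{zz})$, $A'$ is the block of $A$ on $a,b,c,d$, and $v$ is the column $z$ without its diagonal entry. The three points of $P\setminus\{-A_{zz}\}$ correspond to the three values $s\in\F_3$, with $s=0$ at $\infty$. At least two of them give points of $Z$. Since $\mu(A'-svv^T)$ has degree at most one in $s$, it is identically zero. So $\phi$ splits across $ab\,|\,cd$ over $\F_3(x_z)$, and the whole line lies in $Z$.

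By Lemma~\ref{lem:thick}(c), $Z=P^E$. The $3\times3$ minors of the $4\times4$ coefficient matrix of $f$ for $ab\,|\,cd$ are cubic in each remaining variable and vanish on $P^E$. So they are zero. Thus $f$ splits across $ab\,|\,cd$ over the field of rational functions in the remaining variables, and \eqref{eq:quartet} follows.
\end{proof}

A nonzero form is \emph{irreducible} if it is not a product of forms on two complementary nonempty sets. In that case every $\Delta_{ij}$ is nonzero, because a singular $2\times2$ matrix over a polynomial ring is a column times a row.

\begin{prop}\label{prop:splitter}
Let $f$ be an irreducible admissible form on $E$ that is not determinantal. Then $f$ is equivalent to $\Theta$, $\Phi$ or $\Psi$, or it splits across a partition whose parts both have at least two elements.
\end{prop}

\begin{proof}
If some restriction of $f$ is equivalent to $\Phi$ or $\Psi$, let \emph{core form} mean a form equivalent to $\Phi$ or $\Psi$. Otherwise let it mean an exceptional form. For $X\subseteq E$, let $B(X)\subseteq P^E$ be the set of points at which the restriction of $f$ to $X$ is a core form. Call $X$ a \emph{core} if $B(X)\neq\emptyset$. By Corollary~\ref{cor:local}, a core exists. Identity \eqref{eq:quartet} fails for $f$ and any four distinct elements of a core.

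For $p\in B(X)$ and $z\notin X$, the restriction of $f$ to $X\cup z$ at $p$ is an extension of a core form, once $p_z$ is moved to $0$. We call it the extension at $p$. It is parallel by Propositions~\ref{prop:ext5} and~\ref{prop:ext6}. By Lemma~\ref{lem:parallel}(a), each $B(X)$ is therefore thick.

\begin{claim*}
For each core $X$ and each $z\notin X$ there is $i\in X$ such that $(X\setminus i)\cup z$ is a core and $\Delta_{zc}(f)/\Delta_{ic}(f)$ is the same for all $c\in X\setminus i$.
\end{claim*}

To prove this, fix $j\in X$. The support of $\Delta_{zj}(f)$ in $P^E$ is thick and nonempty, so it meets $B(X)$. The extension at a common point is nontrivial. Let $i$ be an index at which it is parallel. By Lemma~\ref{lem:parallel}(b), $(X\setminus i)\cup z$ is a core.

Suppose that the extension at some point of $B(X)$ is nontrivial and parallel at $i'\neq i$. Then $(X\setminus i')\cup z$ is a core too. By Lemma~\ref{lem:thick}(b) there is a point
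\[
p\in B(X)\cap B\bigl((X\setminus i)\cup z\bigr)\cap B\bigl((X\setminus i')\cup z\bigr).
\]
The extension at $p$ is parallel at some $l$, so it splits across $\{l,z\}\,|\,X\setminus l$. At least one of $(X\setminus i)\cup z$ and $(X\setminus i')\cup z$ contains $l$. The restriction of $f$ to that set at $p$ is a core form that satisfies an instance of \eqref{eq:quartet}, a contradiction.

So the extension at every point of $B(X)$ is parallel at $i$, and splits across $\{i,z\}\,|\,X\setminus i$. Lemma~\ref{lem:spread} gives $\Delta_{zc}\Delta_{id}=\Delta_{zd}\Delta_{ic}$ for all $c,d\in X\setminus i$. This proves the claim.

Now fix a core $X$. If $X=E$ we are done. Otherwise, for each $z\notin X$ let $\iota(z)\in X$ be an index given by the claim. Choose $i$ in the image of $\iota$, and let $Y=\{i\}\cup\iota^{-1}(i)$. Then $|Y|\geq2$ and $|E\setminus Y|\geq4$. For $a\in Y\setminus i$, let $r_a$ be the common value of $\Delta_{ac}/\Delta_{ic}$ for $c\in X\setminus i$. By Lemma~\ref{lem:split}, it is enough to show that $\Delta_{ac}/\Delta_{ic}=r_a$ also for $c\notin X\cup Y$.

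Put $j=\iota(c)\neq i$. Then $X'=(X\setminus j)\cup c$ is a core containing $i$. The claim for $X'$ and $a$ gives an index $m\in X'$. If $m\neq i$, choose distinct $l,l'\in X\setminus\{i,j,m\}$. Then
\[
\Delta_{il}/\Delta_{il'}=\Delta_{al}/\Delta_{al'}=\Delta_{ml}/\Delta_{ml'},
\]
which is \eqref{eq:quartet} for four elements of the core $X'$. This is impossible, so $m=i$. Hence $\Delta_{ac}/\Delta_{ic}=\Delta_{al}/\Delta_{il}=r_a$ for any $l\in X\setminus\{i,j\}$.
\end{proof}

\begin{thm}\label{thm:structure}
A nonzero vector ${\bf a}\in\F_3^{2^n}$ satisfies {\rm(ii)} if and only if $f_{\bf a}$ can be built by products and gluings from polynomials that are equivalent to $\Phi$, to $\Psi$, or to $f_A$ for a symmetric matrix $A$ over $\F_3$.
\end{thm}

\begin{proof}
($\Leftarrow$) The building blocks are admissible by Proposition~\ref{prop:sporadic} and Lemma~\ref{lem:descent}. Let $g$ and $h$ be admissible, and consider a restriction of $gh$ or $g*h$ to three variables. By symmetry we may assume that at least two of them are variables of $g$. If all three are, we get a scalar multiple of a restriction of $g$. If exactly two are, the restriction of $gh$ has a linear factor, and the restriction of $g*h$ is a restriction of $g$ with a $2\times2$ matrix applied to $u_z$. In every case the hyperdeterminant is zero.

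($\Rightarrow$) Let $f=f_{\bf a}$ and use induction on $n$. If $f$ is determinantal, apply Lemma~\ref{lem:descent}. If $f$ is a product, then both factors are restrictions of $f$ up to sign. They are admissible, and the induction hypothesis applies. A form equivalent to $\Phi$ or $\Psi$ is a building block. A form equivalent to $\Theta$ is the gluing of a form equivalent to $\Phi$ with a nonzero form in one variable, and the latter is equivalent to $f_A$ for a $1\times1$ matrix $A$.

By Proposition~\ref{prop:splitter}, the remaining case is that $f=g*h$ is irreducible, where $g$ and $h$ are forms on $Y\cup z$ and $Y'\cup z$ with $|Y|,|Y'|\geq2$. Both have fewer than $n$ variables. Take $c\in Y'$. By \eqref{eq:glue}, $\Delta_{zc}(h)\neq0$. So we can specialize the variables in $Y'\setminus c$ to make $h$ a nondegenerate bilinear form in $u_z$ and $u_c$. The corresponding restriction of $f$ is equivalent to $g$. Hence $g$ is admissible, and likewise so is $h$. The induction hypothesis now applies to both.
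\end{proof}

\end{document}
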